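\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Global Phase Space of the Multi-fluid Universe:\\ From Inflation to Dark Energy on a Single Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global dynamics of a flat Universe containing radiation, viscous dark matter and a dark energy fluid, whose interaction is an arbitrary function of the Hubble rate. We construct a Lyapunov function and find a necessary and sufficient condition for two neighboring de Sitter states to be joined by a monotone physical orbit that passes through a decelerating era. For the oscillating interaction of Odintsov, Oikonomou and Tretyakov, we show that the scenario they obtained from two asymptotic systems never exits inflation. We then prove that the full system does have unifying orbits, for an open set of parameters and with an arbitrarily large ratio between the two de Sitter scales. Finally, we let the interaction feed radiation as well. For any prescribed present density parameters we prove the existence of an exact solution, with positive densities, that starts from de Sitter inflation, joins the corresponding $\Lambda$CDM history with an explicit error bound, and has $w_{eff}\to-1$ in the future. With the usual fluid formulas for the inflationary indices, the cosine interaction gives $n_s\simeq1-2/N_*$ and $0.1\lesssim rN_*^2\lesssim1.1$, where $N_*$ is the number of $e$-foldings before the end of inflation.
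\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe is accelerating today \cite{riess}, and the microwave background points to a much earlier accelerating era \cite{planck}. Whether one mechanism can produce both, with the radiation and matter eras in between, is a long-standing question. Generalized fluids, which may be viscous or may exchange energy, provide a simple setting in which to ask it \cite{NO,viscous}.

Odintsov, Oikonomou and Tretyakov \cite{OOT} proposed to unify the two eras through a dark sector interaction proportional to $\cos(h_0H^2)$. They replaced the cosine by $0$ at early times and by $1$ at late times, and found an accelerating fixed point in each of the two resulting systems. They did not construct a connecting orbit, and they left the inflationary indices as an open problem. Tajahmad and Motavalli \cite{TM} extended this fixed point analysis to $F(T)$ gravity and to modified oscillating couplings. Unified histories have also been built from a phase transition in the viscosity \cite{AOT} and from decaying vacuum energy \cite{watson,LBS,perico,fay,sola}. The running vacuum models \cite{LBS,perico} are the closest to our last section. They contain all four eras, but they prescribe the vacuum density itself as a function of $H$, and their initial de Sitter state is not of slow-roll type. Fay \cite{fay}, who coupled the vacuum to a single fluid, obtained early inflation with a negative density of that fluid. In a different phase space, a recent study again raises the problem of finding orbits that connect the two accelerating eras \cite{tema}.

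Here we study the flat Friedmann equations
\begin{equation}
\frac{3}{\kappa^2}H^2=\rho_r+\rho+\rho_{dm}=\rho_{tot},\qquad
-\frac{2}{\kappa^2}\dot H=\rho_{tot}+p_{tot},
\end{equation}
with $\kappa^2=8\pi G$, without splitting the evolution into asymptotic systems. Our main findings are Result \ref{res:hier}, which establishes unification in the model of Ref.~\cite{OOT} without tuning, and Results \ref{res:hist} and \ref{res:ns}, which give a complete history and its inflationary indices.

Several of our tools are known. The reduction of two interacting fluids to a second order equation for the total density is Chimento's source equation \cite{chimento}; see also \cite{BK}. The min--max formula for $c_*$ in section \ref{sec:crit} is that of Hadeler and Rothe for reaction--diffusion fronts \cite{HR}, and the uniqueness argument in section \ref{sec:hier} follows Fife and McLeod \cite{FM}. The potential that appears there resembles Abbott's washboard \cite{abbott}, although no scalar field is involved.

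The plan is the following. Section \ref{sec:glob} treats the global dynamics for an arbitrary interaction, and section \ref{sec:crit} derives the criterion for unification. Section \ref{sec:osc} deals with the oscillating interaction. Section \ref{sec:full} constructs the complete history and computes its indices. We close with the conclusions and the limitations of the analysis.

\section{Global Dynamics for an Arbitrary Interaction}\label{sec:glob}

We take the fluids of Ref.~\cite{OOT}. The dark energy has the equation of state (EoS) $p=w_0\rho+w_1H^2$, with $w_0\neq0$, and the dark matter has the bulk viscosity $\zeta=\zeta_0H/\kappa^2$. The energy transfer is $qH\rho_{tot}$, where $q$ is now any smooth function of $H^2\geq0$. With a prime denoting $d/dN$, $N=\ln a$, the system is
\begin{align}
\rho_r'&=-4\rho_r,\nonumber\\
\rho'&=-3(1+w_0)\rho-(\kappa^2w_1+q)\rho_{tot},\label{sys}\\
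\rho_{dm}'&=-3\rho_{dm}+(3\zeta_0+q)\rho_{tot}.\nonumber
\end{align}
Let $x=\rho/\rho_{tot}$, $y=\rho_{dm}/\rho_{tot}$ and $\Omega_r=1-x-y$. A solution is called physical if these three quantities are non-negative. We fix a constant $h_0>0$ and introduce the dimensionless variables
\begin{equation}
E=h_0H^2,\qquad M=yE,\qquad R=\Omega_rE,\qquad u=-\frac{E'}{E}=3(1+w_{eff}).
\end{equation}
De Sitter, matter and radiation eras have $u=0,3,4$ respectively, and the expansion decelerates when $u>2$.

The sum of Eqs.~(\ref{sys}) is
\begin{equation}
u=c-3-3w_0y+(1-3w_0)\Omega_r,\qquad c\equiv6+3w_0+\kappa^2w_1-3\zeta_0.\label{u}
\end{equation}
We multiply by $E$ and apply $d/dN+3$, which eliminates $M$. This gives
\begin{equation}
E''+cE'+EF(E)=(1-3w_0)R,\qquad R'=-4R,\label{master}
\end{equation}
where
\begin{equation}
F(E)=3(c-3)-3w_0\left[3\zeta_0+q(E)\right].
\end{equation}
Since Eq.~(\ref{u}) returns $y$, the system (\ref{master}) is equivalent to (\ref{sys}). It describes a particle with friction $c$ in the potential $V(E)=\int_0^E\xi F(\xi)\,d\xi$.

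The fixed points with $0<H<\infty$ are the zeros of $F$. They are de Sitter points with $\Omega_r=0$ and $y=(c-3)/(3w_0)$. Their eigenvalues are $-4$ and the two roots of $\mu^2+c\mu+EF_E=0$, where a subscript $E$ denotes a derivative. A de Sitter attractor therefore requires $c>0$, which we assume from now on. The possible types are listed in Table \ref{tab1}.

\begin{table}[h]
\caption{\label{tab1}De Sitter Fixed Points for $c>0$.}
\begin{tabular}{|c|c|c|}
\hline
Zero of $F$ & Eigenvalues & Type\\ \hline
$F_E>0$ & $-4$, $\mathrm{Re}\,\mu_\pm<0$ & sink\\
$F_E<0$ & $-4$, $\mu_-<0<\mu_+$ & saddle\\
$F_E=0$ & $-4$, $-c$, $0$ & degenerate\\ \hline
\end{tabular}
\end{table}

To pass to the global behavior, put $\tilde R=(1-3w_0)R$ and define
\begin{equation}
\mathcal L=\frac12E'^2+V(E)+\frac{\tilde R^2}{8c}.
\end{equation}
Equations (\ref{master}) give
\begin{equation}
\mathcal L'=-cE'^2+\tilde RE'-\frac{\tilde R^2}{c}\leq-\frac c2E'^2-\frac{\tilde R^2}{2c}.
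\end{equation}
On a physical solution $u$ is bounded, so $E$ cannot reach $0$ or $\infty$ at finite $N$. Suppose that $E$ is bounded in the future, which is automatic if $V\to\infty$ as $E\to\infty$. Then $\mathcal L$ is bounded below, $E'$ and $E''$ are bounded, and $\int^\infty E'^2dN<\infty$. Hence $E'\to0$. The limit set is a connected invariant subset of $\{E'=R=0\}$, so it consists of zeros of $EF$. We have proved the following.

\begin{result}\label{res:glob}
For $c>0$ and any interaction $q$, the system (\ref{sys}) has no periodic or homoclinic orbits. If the zeros of $EF(E)$ are isolated, every solution that stays physical with bounded $H$ either converges to a de Sitter point or has $H\to0$.
\end{result}

An orbit that emerges from a de Sitter point has $R=0$, since $R\propto e^{-4N}$. On this invariant plane
\begin{equation}
u'=F(E)-u(c-u),\qquad y=1-x=\frac{c-3-u}{3w_0}.\label{ric}
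\end{equation}
We shall often use the following barrier property of Eq.~(\ref{ric}). If $F\leq U(c-U)$ along a solution, for a constant $U$, then the inequality $u\leq U$ is preserved in time. The same holds with both inequalities reversed.

Equation (\ref{ric}) also restricts the EoS. A physical de Sitter point requires $c\leq3+3\max(w_0,0)$. For constant $F$, a stationary value $\bar u$ is stable only if $\bar u<c/2$. A stable decelerating scaling era thus needs $w_0>1/3$, and a stable matter era needs $w_0>1$. This is why two regimes appear below: a stiff fluid in section \ref{sec:osc}, and vacuum energy in section \ref{sec:full}.

\section{A Criterion for the Unification of Two Accelerating Eras}\label{sec:crit}

Let $0<E_\Lambda<E_I$ be zeros of $F$, with $F>0$ between them, and write $f=EF$. We call an orbit \emph{unifying} if $E$ decreases monotonically from $E_I$ to $E_\Lambda$ and $u>2$ somewhere along it. We keep the function $F$ fixed and regard $c$ as a parameter. Along a decreasing orbit, $P=-E'=uE$ satisfies
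\begin{equation}
P_E+\frac fP=c,\qquad P(E_I)=0.\label{P}
\end{equation}

We first construct a positive solution. Start from $P(E_I)=\varepsilon>0$ and integrate toward smaller $E$. Since $(P^2/2)_E=cP-f$, the solution is bounded and cannot vanish where $f>0$. These solutions decrease as $\varepsilon\downarrow0$, and their limit obeys
\begin{equation}
\frac12P^2(E)=\int_E^{E_I}(f-cP)\,d\xi .
\end{equation}
The limit has no interior zero, because the non-negative function $P^2/2$ would have the derivative $-f\neq0$ there. We denote this solution by $P_c$.

For any positive $C^1$ function $\psi$ on $(E_\Lambda,E_I)$ define
\begin{equation}
\mathcal C[\psi]=\sup_{E_\Lambda<E<E_I}\left(\psi_E+\frac f\psi\right).
\end{equation}
If $\mathcal C[\psi]\leq c$, then $D=P_c-\psi$ satisfies $D_E\geq fD/(P_c\psi)$. A positive value of $D$ would grow all the way to $E_I$, where $P_c$ vanishes. Therefore
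\begin{equation}
\mathcal C[\psi]\leq c\quad\Longrightarrow\quad P_c\leq\psi.\label{comp}
\end{equation}
In particular the positive solution of (\ref{P}) is unique. For $c_1<c_2$, the choices $\psi=P_{c_1}$ and $\psi=P_{c_2}+(c_2-c_1)(E_I-E)$ give
\begin{equation}
0\leq P_{c_1}-P_{c_2}\leq(c_2-c_1)(E_I-E).\label{lip}
\end{equation}

We now define the thresholds
\begin{equation}
c_*=\inf\{\mathcal C[\psi]:\ \psi\to0\text{ as }E\to E_\Lambda\},\qquad
c[U]=\inf\{\mathcal C[\psi]:\ \psi\leq UE\},
\end{equation}
with $c[U]=\infty$ for $U\leq0$. If $P_c(E_\Lambda)=0$, the choice $\psi=P_c$ shows that $c\geq c_*$. Conversely, (\ref{comp}) gives $P_c(E_\Lambda)=0$ for $c>c_*$, and (\ref{lip}) extends this to $c=c_*$. In the same way, $u\leq U$ holds on the whole interval if and only if $c\geq c[U]$. Finally, by (\ref{ric}) the orbit is physical exactly when $u$ stays between $c-3$ and $c-3-3w_0$. This gives the criterion.

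\begin{result}\label{res:crit}
A unifying orbit exists if and only if
\begin{equation}
c_*\leq c<c[2],
\end{equation}
and it is then unique. It is physical if and only if, in addition, $0\leq(c-3)/(3w_0)\leq1$ and $c\geq c[U_w]$, where $U_w=\max(c-3,\,c-3-3w_0)$.
\end{result}

With too little friction the orbit overshoots the late de Sitter point, and with too much friction inflation never ends. Linear trial functions give the explicit bounds
\begin{equation}
c_*\leq2\sup\sqrt{\frac{f}{E-E_\Lambda}},\qquad c[U]\leq U+\frac{\max F}{U}.\label{bounds}
\end{equation}
There is also a simple test for the exit. While $u>0$, the variables $K=u^2/2$ and $X=\ln(E_I/E)$ obey
\begin{equation}
\frac{dK}{dX}=F-u(c-u).\label{K}
\end{equation}
If $c\geq4$ and $u\leq2$ throughout, then $u(c-u)\leq2(c-2)$, and $K$ cannot change by more than $2$. Hence, for $c\geq4$, the orbit decelerates whenever
\begin{equation}
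\int\left[F-2(c-2)\right]\frac{dE}{E}>2\label{test}
\end{equation}
on some subinterval of $(E_\Lambda,E_I)$.

\section{The Oscillating Dark Energy--Dark Matter Interaction}\label{sec:osc}

For the interaction $q=q_0\cos(h_0H^2)$ of Ref.~\cite{OOT} we have
\begin{equation}
F=A-B\cos E,\qquad A=3(c-3)-9w_0\zeta_0,\qquad B=3w_0q_0.
\end{equation}
The four numbers $(w_0,c,A,B)$ can be chosen independently, and they determine $(w_0,w_1,\zeta_0,q_0)$.

\subsection{The Scenario Based on Two Asymptotic Systems}

In Ref.~\cite{OOT} the argument $E$ runs from $\pi/2$ to $0$, and the late-time compatibility condition imposed there is $A=B$. The inflationary state has $\Omega_r=0$ and $w_{eff}=-1+\gamma$, with $0<\gamma\ll1$. By (\ref{ric}) this means that $A=3\gamma(c-3\gamma)$, and its stability in $x$ and $y$ means that $3\gamma<c/2$.

For $0<E\leq\pi/2$ we have $0\leq F\leq A$. The barrier property then shows that the solution of the full system which starts in this state satisfies
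\begin{equation}
-1\leq w_{eff}\leq-1+\gamma\qquad\text{at all later times}.
\end{equation}
So this scenario has no exit from inflation. The positive eigenvalue found in Ref.~\cite{OOT} only describes the slow decrease of $H$. Moreover $F$ has no zero in $(0,\pi/2]$, so by Result \ref{res:glob} the solution tends to $H=0$.

\subsection{An Explicit Unifying Model}

Other parameters behave quite differently. Let $A>0$ and $B=bA$, with $b=1/\cos\alpha$ and $0<\alpha<\pi/2$. There are then saddles at $S_j=2\pi j-\alpha$, $j\geq1$, and sinks at $2\pi j+\alpha$, $j\geq0$. Consider
\begin{equation}
w_0=8,\qquad\kappa^2w_1=-6,\qquad\zeta_0=0,\qquad q_0=\frac{21}{8}\,b,\qquad0<\alpha\leq\frac15,\label{example}
\end{equation}
for which $c=24$ and $A=63$. Take $E_\Lambda=\alpha$ and $E_I=S_1$.

Since $|F_E|\leq Ab$, we have $f/(E-\alpha)\leq A(1+b+\alpha b)<144$. The bounds (\ref{bounds}) give $c_*<24$ and $c[21]\leq c[12]<24$. On $[\pi/2,3\pi/2]$ we have $F\geq63$, so the integral in (\ref{test}) is at least $19\ln3>2$. By Result \ref{res:crit}, a physical orbit leaves the saddle, decelerates, and ends at the stable de Sitter point $E=\alpha$.

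\subsection{Unification with an Arbitrary Hierarchy of Scales}\label{sec:hier}

A realistic decelerating era must span many orders of magnitude in $H$. We now show that this happens when the Universe starts from a high saddle $E_I=S_n$. Assume that
\begin{equation}
A=\bar u(c-\bar u),\quad 2<\bar u<\frac c2,\qquad 4A(1+b)<c^2,\qquad 3w_0>c-3+\frac{A(b-1)}{c}.\label{hyp}
\end{equation}
These conditions define an open set of parameters, which contains (\ref{example}) with $\bar u=3$. They imply $c>4$ and $c^2>16(c-2)$, and hence $c>6$. We follow the branch of the unstable manifold of $S_n$ on which $E$ initially decreases.

\emph{Positivity.} Let $U$ be the smaller root of $U(c-U)=A(1+b)$, so that $\bar u<U<c/2<c-3$. Since $-A(b-1)\leq F\leq A(1+b)$, the barrier property gives
\begin{equation}
-\frac{A(b-1)}{c}\leq u\leq U\label{strip}
\end{equation}
for all $N$. By (\ref{ric}) and (\ref{hyp}), both $x$ and $y$ are bounded below by positive constants.

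\emph{Passage over the intermediate de Sitter points.} For $E_I-\pi\leq E<E_I$ we have $F>0$, so $u$ cannot vanish there. To go further, put $\ell=c^2/A$. The inequality $cu\leq A/2+\ell K$ turns (\ref{K}) into $dK/dX+\ell K\geq A(\frac12-b\cos E)$. As long as the orbit has not stopped, it follows that
\begin{equation}
KE^{-\ell}\geq A\int_E^{E_I}\phi(\xi)\left(\frac12-b\cos\xi\right)d\xi,\qquad\phi(\xi)=\xi^{-\ell-1}.
\end{equation}
Write $I=\int_E^{E_I}\phi\,d\xi$. An integration by parts, with $\sin E_I=-\sin\alpha$, gives
\begin{equation}
-b\int_E^{E_I}\phi\cos\xi\,d\xi\geq-b(1-\sin\alpha)\phi(E_I)-2b\left[\phi(E)-\phi(E_I)\right].
\end{equation}
Here $b(1-\sin\alpha)\leq1$ and $\phi(E)-\phi(E_I)\leq(\ell+1)I/E$. Also $\phi(E_I)\leq I/\pi$ when $E\leq E_I-\pi$. For such $E$,
\begin{equation}
KE^{-\ell}\geq AI\left[\frac12-\frac1\pi-\frac{2b(\ell+1)}{E}\right].
\end{equation}
The bracket is positive for $E\geq E_1\equiv12b(\ell+1)$. Thus $E$ decreases strictly from $E_I$ to $E_1$, however many sinks lie in between.

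\emph{The decelerating era.} Put $\bar K=\bar u^2/2$. On $E_1\leq E<E_I$ we have
\begin{equation}
u(c-u)-A=\nu(K-\bar K),\qquad\nu=\frac{2(c-u-\bar u)}{u+\bar u},\qquad\beta\equiv\frac{c-2U}{U}\leq\nu\leq c.
\end{equation}
We subtract the rapid oscillation by defining $G=Ab\sin E/E$ and $D=K-\bar K-G$. Since $dG/dX=G-Ab\cos E$, Eq.~(\ref{K}) becomes
\begin{equation}
\frac{dD}{dX}=-\nu D-(\nu+1)G.
\end{equation}
Therefore $|D|\leq|D(0)|e^{-\beta X}+(c+1)Ab/E$, where $|D(0)|\leq\bar K+Ab/E_I$. In terms of $u$,
\begin{equation}
\left|u^2-\bar u^2\right|\leq\bar u^2\left(\frac{E}{E_I}\right)^{\beta}+\frac{2(c+3)Ab}{E}.\label{avg}
\end{equation}
The right side is smaller than $\bar u^2-4$ on a range $E_2\leq E\leq\vartheta E_I$, with $E_2\geq E_1$ and $\vartheta>0$ independent of $n$. Its integral over $X$ is bounded uniformly in $n$. The Universe decelerates throughout this range, which lasts $\int dX/u=\bar u^{-1}\ln n+O(1)$ $e$-foldings.

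\emph{The final state.} The potential
\begin{equation}
V=A\left[\tfrac12E^2-b(E\sin E+\cos E-1)\right]
\end{equation}
tends to infinity with $E$. At $E=E_1$ we have $\mathcal L\leq V(E_1)+U^2E_1^2/2$, so afterwards $E$ is bounded independently of $n$. By Result \ref{res:glob} it converges. The limit is not $E=0$. Indeed $F(0)<0$, and $u'\leq F$ for $0\leq u\leq U$, so near $E=0$ the variable $u$ would become and remain negative.

It remains to decide whether the limit is a sink. Suppose first that $u$ vanishes at some time. At the first such time $F<0$, so $S_j<E<2\pi j+\alpha$ for some $j\geq0$, where we set $S_0=0$. At that time $\mathcal L<V(S_j)$. We also have $V(S_j)<V(S_{j+1})$, because $V(0)=0$ and $V(S_j)=A(S_j^2/2+S_j\tan\alpha+b-1)$ for $j\geq1$. The orbit is trapped, and it tends to the sink $2\pi j+\alpha$.

Otherwise the orbit is monotone, and it may end at a saddle $S_j$. For fixed $A$, $b$, $n$ and $j$, this happens for at most one value of $c$. To see this, let $P_1$ and $P_2$ be two such solutions of (\ref{P}), with $c_1<c_2$, and put $\chi=\exp[-\int f\,dE/(P_1P_2)]$. Then
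\begin{equation}
\left[\chi(P_2-P_1)\right]_E=(c_2-c_1)\chi>0.
\end{equation}
The factor $\chi$ is bounded, since $f<0$ just above $S_j$ and $f>0$ just below $S_n$. So $\chi(P_2-P_1)$ vanishes at both ends, which is a contradiction.

\begin{result}\label{res:hier}
Assume (\ref{hyp}), with $b>1$. For every sufficiently large $n$, the system (\ref{sys}) with $q=q_0\cos(h_0H^2)$ has a solution with $\rho,\rho_{dm}>0$ which
\begin{enumerate}
\item emerges from the de Sitter point $h_0H^2=2\pi n-\alpha$;
\item decelerates for at least $\bar u^{-1}\ln n-O(1)$ consecutive $e$-foldings, with $w_{eff}$ close to $\bar u/3-1$ in the sense of (\ref{avg});
\item converges to a de Sitter point whose Hubble rate is bounded independently of $n$.
\end{enumerate}
For fixed $A$, $b$ and $n$, the final point is a sink except for at most $n-1$ values of $c$.
\end{result}

For the parameters (\ref{example}) the intermediate era expands like a matter era. No small dimensionless parameter is needed: $h_0$ sets the late-time scale, and the integer $n$ in the initial state sets the hierarchy. When the final point is a sink, continuous dependence shows that an open set of solutions, including solutions with radiation, follows the same history. However, the fluid is stiff, the high saddles are not of slow-roll type, and no radiation is produced. The next section removes these three drawbacks.

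\section{A Complete History with Radiation and Matter Eras}\label{sec:full}

We now take the dark energy to be vacuum energy, and let a fraction $1-\sigma$ of the transferred energy go into radiation. With $\Lambda=xE$, so that $E=\Lambda+M+R$, the system is
\begin{equation}
\Lambda'=-sg(E),\qquad M'=-3M+\sigma sg(E),\qquad R'=-4R+(1-\sigma)sg(E),\label{vac}
\end{equation}
where $s>0$, $0\leq\sigma\leq1$ and $g=E\,\Pi(E)$. For $\sigma=1$ and $\Pi=1-\cos E$ this is exactly the oscillating model (\ref{sys}), with
\begin{equation}
w_0=-1,\qquad\kappa^2w_1=3\zeta_0=-q_0=s.\label{embed}
\end{equation}
We allow any smooth profile $\Pi$ such that, for some $E_I>0$, some $\pi_m>0$ and an integer $m\geq2$,
\begin{equation}
0<\Pi(E)\leq E^2\quad\text{on }(0,E_I),\qquad\Pi(E_I-\delta)=\pi_m\delta^m+O(\delta^{m+1}).\label{Pi}
\end{equation}
Our examples are $\Pi=[\sqrt2\sin(E/2)]^m$ with $m=2,3,4$, for which $E_I=2\pi$ and $\pi_m=2^{-m/2}$. The case $m=2$ is $1-\cos E$.

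The fraction $Y=(M+R)/E$ obeys
\begin{equation}
Y'=s\Pi-u(1-Y),\qquad u=\frac{3M+4R}{E},\label{Y}
\end{equation}
and $3Y\leq u\leq4Y$ whenever $M,R\geq0$.

\subsection{The Inflationary Epoch}

In the variables $(\delta,M,R)$, with $\delta=E_I-E$, the origin is a de Sitter point with eigenvalues $0$, $-3$ and $-4$. We apply the center manifold theorem \cite{carr}, treating $s$ and $\sigma$ as additional variables. It provides a local invariant curve $M(\delta),R(\delta)=O(\delta^2)$, of any prescribed finite smoothness in $(\delta,s,\sigma)$. Since there is no unstable eigenvalue, this curve contains every solution that tends to the origin as $N\to-\infty$.

On the curve $\delta'=P\equiv3M+4R$, and invariance means that
\begin{equation}
P\frac{dM}{d\delta}=-3M+\sigma sg,\qquad P\frac{dR}{d\delta}=-4R+(1-\sigma)sg.
\end{equation}
If $M$ and $R$ are $O(\delta^j)$, the left sides are $O(\delta^{2j-1})$. Iterating from $j=2$ gives $P=sg+O(\delta^{2m-1})$. Hence
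\begin{equation}
\delta'=P(\delta)=\lambda E_I\delta^m\left[1+O(\delta)\right],\qquad\lambda=s\pi_m.\label{cm}
\end{equation}
So exactly one orbit leaves the de Sitter point toward smaller $E$, and it depends continuously on $(s,\sigma)$. Along it
\begin{equation}
M=\sigma s\int_{-\infty}^Ng\,e^{3(\tau-N)}d\tau,\qquad R=(1-\sigma)s\int_{-\infty}^Ng\,e^{4(\tau-N)}d\tau.
\end{equation}
While $E>0$, it follows that $E$ and $\Lambda$ decrease strictly, that $M>0$ unless $\sigma=0$, and that $R>0$ unless $\sigma=1$.

Since $(M+R)'\geq sg-4(M+R)$, the speed $P$ is bounded away from zero on compact subintervals of $(0,E_I)$. The orbit therefore crosses every level $E_0\in(0,E_I)$ once, and transversally. The values of $\Lambda$, $M$ and $R$ at the crossing are continuous functions of $(s,\sigma)$.

\subsection{Matching to the Present Time}

Prescribe the present value $E_0=h_0H_0^2\in(0,E_I)$ and density parameters $\Omega_{\Lambda0}>0$, $\Omega_{m0}>0$, $\Omega_{r0}\geq0$ with unit sum. Put $Y_0=1-\Omega_{\Lambda0}$. We seek $(s,\sigma)$ for which the two functions
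\begin{equation}
\Phi_1=\Lambda-\Omega_{\Lambda0}E_0,\qquad\Phi_2=\Omega_{r0}M-\Omega_{m0}R,
\end{equation}
evaluated at the crossing $E=E_0$, both vanish.

Choose $s_1>0$ with $s_1\max\Pi<3Y_0(1-Y_0)$, the maximum being taken over $[0,E_I]$. For $s=s_1$, Eq.~(\ref{Y}) gives $Y'<0$ at $Y=Y_0$. Thus $Y$ never reaches $Y_0$, and $\Phi_1>0$ for every $\sigma$. Next take
\begin{equation}
s_2=4E_I\Big/\int_{E_0}^{E_I}\Pi\,dE.\label{s2}
\end{equation}
Suppose that $\Lambda>0$ at the crossing for $s=s_2$. Then $\Lambda>0$ at all earlier times, so $P\leq4E$, and at the crossing
\begin{equation}
\Lambda=E_I-s_2\int_{E_0}^{E_I}\frac{E\,\Pi}{P}\,dE\leq E_I-\frac{s_2}{4}\int_{E_0}^{E_I}\Pi\,dE=0.
\end{equation}
This contradiction shows that $\Phi_1<0$ at $s=s_2$, for every $\sigma$.

If $\Omega_{r0}=0$, we take $\sigma=1$ and apply the intermediate value theorem to $\Phi_1$. If $\Omega_{r0}>0$, then $\Phi_2<0$ at $\sigma=0$ and $\Phi_2>0$ at $\sigma=1$. The Poincar\'e--Miranda theorem \cite{kulpa} states that two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite edges and the second on the other pair. Applied to $[s_1,s_2]\times[0,1]$, it gives the required parameters. The orbit then passes exactly through the prescribed state. Since $\Lambda$ decreases, it was positive at all earlier times.

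\subsection{The Intermediate Eras and the Late-time Acceleration}

Set $N=0$ today. The $\Lambda$CDM solution with the same present data is
\begin{equation}
\bar\Lambda=\Omega_{\Lambda0}E_0,\qquad\bar M=\Omega_{m0}E_0e^{-3N},\qquad\bar R=\Omega_{r0}E_0e^{-4N},\qquad\bar E=\bar\Lambda+\bar M+\bar R.
\end{equation}
For $N\leq0$, Eqs.~(\ref{vac}) give
\begin{equation}
\Lambda-\bar\Lambda=s\int_N^0g\,d\tau,\quad
\bar M-M=\sigma s\int_N^0g\,e^{3(\tau-N)}d\tau,\quad
\bar R-R=(1-\sigma)s\int_N^0g\,e^{4(\tau-N)}d\tau.
\end{equation}
It follows that $E\leq\bar E$. Put $(j,\Omega_*)=(4,\Omega_{r0})$ if $\Omega_{r0}>0$, and $(j,\Omega_*)=(3,\Omega_{m0})$ otherwise. Each of the three differences, and also $\bar E-E$, is at most $s\int_N^0g\,e^{j(\tau-N)}d\tau$. By (\ref{Pi}),
\begin{equation}
g\leq\bar E(\tau)^3\leq4E_0^3+4\bar E(N)^3e^{-9(\tau-N)},
\end{equation}
and moreover $e^{-jN}\leq\bar E(N)/(\Omega_*E_0)$. Integration yields
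\begin{equation}
\frac{\max\left\{|\Lambda-\bar\Lambda|,\,|M-\bar M|,\,|R-\bar R|,\,|E-\bar E|\right\}}{\bar E}\leq2s\left(\bar E^2+\frac{E_0^2}{\Omega_*}\right).\label{track}
\end{equation}

Note that $s<s_2$ stays bounded as $E_0\to0$. Consider the time at which $\bar E$ equals a small fixed number. If $E_0$ is small enough, (\ref{track}) gives $Y>2/3$ at that time, and hence $u>2$. Inflation therefore ends, at a value of $E$ bounded below independently of $E_0$. Also $Y$ must have crossed $1/2$, which by (\ref{Y}) requires $s\max\Pi>3/4$.

For the future, let $E_0$ be so small that $s_2E_0^2<3Y_0(1-Y_0)$. Then (\ref{Y}) gives $Y\leq Y_0$ for $N\geq0$, so $\Lambda$ stays positive and $u\leq4$. The decreasing function $E$ tends to zero, since a positive limit would drive $\Lambda$ negative. Hence $Y'\leq o(1)-3(1-Y_0)Y$, and $Y\to0$. The drift of the vacuum energy is very slow, since $0\leq\bar\Lambda-\Lambda\leq sE_0^3N$. We collect these conclusions.

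\begin{result}\label{res:hist}
Let $\Pi$ satisfy (\ref{Pi}), and prescribe any $\Omega_{\Lambda0},\Omega_{m0},\Omega_{r0}>0$ with unit sum. For every sufficiently small $E_0$ there are $\sigma\in(0,1)$ and $s$, with
\begin{equation}
\frac{3}{4\max\Pi}<s<s_2,\label{srange}
\end{equation}
for which the system (\ref{vac}) has a solution, defined for all $N$, with the following properties.
\begin{enumerate}
\item It emerges from the de Sitter point $E_I$, and inflation ends.
\item All three densities are positive, and $H$ and $\dot H$ are bounded.
\item It passes exactly through the prescribed present state, and satisfies (\ref{track}) for $N\leq0$.
\item It has $w_{eff}\to-1$ as $N\to\infty$.
\end{enumerate}
For $\Omega_{r0}=0$ the same holds with $\sigma=1$ and $R\equiv0$. This includes the original oscillating model with the parameters (\ref{embed}).
\end{result}

The estimate (\ref{track}) covers the radiation and matter eras. For example, an inflationary rate $H_I\sim10^{12}$ GeV corresponds to $E_0=2\pi(H_0/H_I)^2\sim10^{-107}$. For our three profiles and the observed density parameters, the right side of (\ref{track}) is then below $10^{-9}$ as soon as the $\Lambda$CDM Hubble rate is below $10^{-3}H_I$.

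\subsection{The Inflationary Indices}

We finally compute the indices left open in Ref.~\cite{OOT}, with the fluid prescription adopted there:
\begin{equation}
n_s=1-6\epsilon+2\eta,\qquad r=16\epsilon,\qquad\epsilon=-\frac{\dot H}{H^2},\qquad\eta=\epsilon-\frac{\ddot H}{2H\dot H}.\label{presc}
\end{equation}
Since $\epsilon=u/2$, these are $n_s=1-u-u'/u$ and $r=8u$. On the inflationary orbit $u=P/E$ and $u'/u=dP/d\delta+u$. By (\ref{cm}),
\begin{equation}
1-n_s=m\lambda E_I\delta^{m-1}\left[1+O(\delta)\right],\qquad r=8\lambda\delta^m\left[1+O(\delta)\right].
\end{equation}
For a small fixed $\delta_1$, the number of $e$-foldings before the end of inflation is
\begin{equation}
N_*=\int_\delta^{\delta_1}\frac{d\xi}{P(\xi)}+O(1)=\frac{\delta^{1-m}}{(m-1)\lambda E_I}+O\left(\delta^{2-m}+|\ln\delta|\right).
\end{equation}
The error terms are uniform in $E_0$, because $(s,\sigma)$ lies in a compact set and inflation ends above a fixed level of $E$. Eliminating $\delta$ gives our last result.

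\begin{result}\label{res:ns}
On the solutions of Result \ref{res:hist}, the indices (\ref{presc}) at large $N_*$ are
\begin{equation}
1-n_s=\frac{m}{(m-1)N_*}\left[1+O(e_m)\right],\qquad
r=\frac{8\lambda\left[1+O(e_m)\right]}{\left[(m-1)\lambda E_IN_*\right]^{m/(m-1)}},
\end{equation}
where $e_2=\ln N_*/N_*$ and $e_m=N_*^{-1/(m-1)}$ for $m\geq3$. For the cosine interaction the leading terms are
\begin{equation}
n_s\simeq1-\frac{2}{N_*},\qquad r\simeq\frac{4}{\pi^2sN_*^2},\qquad\frac38<s<4+O(E_0^3).
\end{equation}
\end{result}

Laws of this form are familiar from Starobinsky inflation and from the large-$N_*$ classification of inflaton models \cite{mukhanov,roest}. Here the coefficient of $r$ is bounded on both sides, through (\ref{srange}), by the requirement that the same orbit reach the present Universe. Table \ref{tab2} evaluates the leading terms.

\begin{table}[h]
\caption{\label{tab2}Leading Order Indices for $\Pi=[\sqrt2\sin(E/2)]^m$, $N_*=55$ and $E_0\ll1$.}
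\begin{tabular}{|c|c|c|c|}
\hline
$m$ & Range of $\lambda$ & $n_s$ & Range of $r$\\ \hline
2 & $(3/16,\ 2)$ & $0.964$ & $(0.3\text{--}3.6)\times10^{-4}$\\
3 & $(3/32,\ 3\pi/8)$ & $0.973$ & $(0.4\text{--}1.5)\times10^{-3}$\\
4 & $(3/64,\ 2/3)$ & $0.976$ & $(0.8\text{--}2.2)\times10^{-3}$\\ \hline
\end{tabular}
\end{table}

The cosine agrees with the Planck value $n_s=0.9649\pm0.0042$ \cite{planck}. The cases $m=3,4$ agree with the higher value $n_s=0.974\pm0.003$ obtained when ACT and DESI data are added \cite{act}. All three satisfy $r<0.036$ \cite{bicep}.

The degeneracy of the de Sitter point is essential for these values. A non-hyperbolic de Sitter point has also been used recently to prolong inflation in a theory with derivative couplings \cite{mu}. By contrast, the early stage of the running vacuum models \cite{LBS,perico} has $u\simeq4[1-(H/H_I)^k]$ with $k\geq1$. There $u'/u$ is close to $2k$ during inflation, and the same prescription would give $n_s\simeq1-2k$.

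\section{Conclusions}

We have studied the interacting multi-fluid Universe as a single dynamical system. For any Hubble-dependent interaction with $c>0$ it has a Lyapunov function, and two neighboring de Sitter eras are joined by a unifying orbit exactly when $c_*\leq c<c[2]$. For the oscillating interaction, the scenario built from two asymptotic systems has no exit from inflation, but the full system unifies the two eras in two other regimes. With a stiff fluid, an open set of parameters gives an arbitrarily long decelerating era between two de Sitter states. With vacuum energy and one branching ratio, a single orbit contains slow-roll inflation, the production of radiation and matter, and any prescribed $\Lambda$CDM history up to the error (\ref{track}).

Three limitations remain. First, the interaction is phenomenological. Second, in Result \ref{res:hist} the parameters $s$ and $\sigma$ are tuned to the present densities, so the small vacuum energy is accommodated but not explained. Third, our proofs concern the homogeneous background. The formulas (\ref{presc}) treat the perturbations as those of a canonical scalar field with the same expansion history, and a covariant model of the energy transfer could give a different spectrum. Deriving the perturbations in such a model is the natural next step.

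\end{document}
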